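\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Lip}{Lip}

\title{An Isomorphism Theorem for Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which inner functions fixing the origin act on the unit circle as one-sided Bernoulli shifts. Apart from monomials, they are exactly those whose angular derivative is infinite almost everywhere. All the others, rotations excepted, become Bernoulli after taking the product with a Bernoulli shift. The proofs rest on a monotonicity property of Aleksandrov--Clark measures.
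\end{abstract}

\maketitle

\section{Introduction and main results}

An analytic self-map $f$ of the unit disc $\D$ is inner when its radial limits, also denoted by $f$, have modulus one almost everywhere on $\T$. We call an inner function \emph{centered} if $f(0)=0$. A centered inner function preserves the normalized Lebesgue measure $m$ of the circle, so its iterates $f^n$ form a stationary sequence of random variables. The ergodic theory of this sequence goes back to Aaronson \cite{Aar78} and Pommerenke \cite{Pom81}; see also \cite{DM91}. If $f$ is not a rotation the system is mixing, and Craizer \cite{Cra92} proved that its invertible extension is Bernoulli.

Nicolau and Soler i Gibert \cite{NS22,NS23} showed that linear combinations of the iterates obey a Central Limit Theorem, as lacunary series do. Limit theorems for other observables were obtained in \cite{IU23} and \cite{AN23}, a rate of convergence in \cite{CFLQ26}, and a Law of the Iterated Logarithm in \cite{KT26}. All these results say that the iterates are close to being independent. For $f(z)=z^2$ there is an exact reason: the binary digits of the argument of $z$ are independent, they determine $z$, and $f$ shifts them. The purpose of this paper is to decide for which inner functions such digits exist.

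Two measure preserving maps are \emph{isomorphic} if, up to null sets, they are conjugate by an invertible measure preserving map. A \emph{one-sided Bernoulli shift} is the shift on $Y^{\N}$ with a product measure, where $Y$ is a standard probability space. Thus $f$ is isomorphic to such a shift exactly when there is a measurable function $\xi$ such that $\xi,\ \xi\circ f,\ \xi\circ f^2,\ldots$ are independent and together determine the point $z$. This is much more restrictive than having a Bernoulli invertible extension \cite{PW72,HR02b}. It holds for rational maps with their measure of maximal entropy, by the work of Hoffman and Rudolph \cite{HR02a} and Heicklen and Hoffman \cite{HH02}, and it is exceptional for smooth maps with an absolutely continuous measure \cite{BH09}. As far as we know, monomials were the only inner functions known to have this property.

For $z\in\T$ we write $|f'(z)|$ for the modulus of the angular derivative of $f$ in the sense of Carath\'eodory, with $|f'(z)|=\infty$ when it does not exist. We denote by $\Sigma$ the shift on $[0,1]^{\N}$ with the product of Lebesgue measures. Every one-sided Bernoulli shift over a nonatomic space is isomorphic to $\Sigma$.

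\begin{theorem}\label{thm:main}
A centered inner function $f$, other than a rotation, is isomorphic to a one-sided Bernoulli shift if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $f(z)=cz^d$ with $|c|=1$ and $d\ge2$;
\item $|f'(z)|=\infty$ at almost every $z\in\T$.
\end{enumerate}
In case (b), $f$ is isomorphic to $\Sigma$. More precisely, put $\lambda=f'(0)$, $\kappa=(1-|\lambda|^2)(1-\overline\lambda)/12$ and
\begin{equation}\label{eq:generator}
\xi(z)=z\,\overline{f(z)}\,\exp\left(2i\int_0^1\Imag\frac{f(rz)}{f(z)-f(rz)}\,\frac{dr}{r}-i\Imag\big(\kappa f(z)\big)\right).
\end{equation}
Then the improper integral converges at almost every $z\in\T$, the functions $\xi\circ f^n$, $n\ge0$, are independent and uniformly distributed on $\T$, and they determine $z$ outside a null set.
\end{theorem}

An example of case (b) is $z\prod_{k\ge1}B_k(z)$, where
\begin{equation}\label{eq:example}
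B_k(z)=\frac{b_k-z^{2^k}}{1-b_kz^{2^k}},\qquad b_k=1-2^{-k}.
\end{equation}
In fact case (b) is the typical one, so a typical inner function always defines the same dynamical system.

\begin{corollary}\label{cor:generic}
The centered inner functions satisfying (b) are pairwise isomorphic, and each of them is isomorphic to all its iterates. They form a dense $G_\delta$ set in the space of centered inner functions with the $H^2$ distance.
\end{corollary}

For the remaining inner functions, the obstruction disappears when independent randomness is added.

\begin{theorem}\label{thm:stable}
If $f$ is a centered inner function other than a rotation, then $f\times\Sigma$ is isomorphic to $\Sigma$. Moreover, there are independent uniformly distributed variables $\xi_0,\xi_1,\ldots$ on $\T\times[0,1]^{\N}$ and Borel functions $\Phi_k$ such that
\begin{equation}\label{eq:coding}
\E\,\big|f^n-\Phi_k(\xi_n,\ldots,\xi_{n+k-1})\big|\le C\theta^k,\qquad n\ge0,\ k\ge1,
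\end{equation}
where $C>0$ and $0<\theta<1$ depend only on $|f'(0)|$. If $|f'|=\infty$ almost everywhere, one can take $\xi_n=\xi\circ f^n$ with $\xi$ as in \eqref{eq:generator}.
\end{theorem}

So the iterates of every such $f$ are functions of independent variables, with exponentially decaying dependence. Since factors of invertible Bernoulli shifts are Bernoulli \cite{Orn74}, Theorem \ref{thm:stable} contains Craizer's theorem.

Corollary \ref{cor:generic} should be compared with the following rigidity statement. For finite Blaschke products it is essentially due to Shub and Sullivan \cite{SS85}, and the proof uses the Jacobian as they do. By an \emph{isometry} we mean a map $z\mapsto cz$ or $z\mapsto c\overline z$ with $|c|=1$.

\begin{theorem}\label{thm:rigid}
Let $f$ and $g$ be centered inner functions, other than rotations, which extend analytically across almost every point of $\T$. If they are isomorphic, then $g=\chi\circ f\circ\chi^{-1}$ for some isometry $\chi$.
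\end{theorem}

We do not know whether the same rigidity holds for all inner functions whose angular derivative is finite on a set of positive measure.

The method also applies when the function changes at each step. Given centered inner functions $f_1,f_2,\ldots$, we write $G_0(z)=z$ and $G_n=f_n\circ\cdots\circ f_1$. The condition in the next result is the one that governs mixing for such sequences; see \cite{Pom81,FN25}. In general, mixing and even triviality of the tail are far from implying the existence of independent generators \cite{Ver95}.

\begin{theorem}\label{thm:sequences}
Let $f_n$ be centered inner functions with $|f_n'|=\infty$ almost everywhere. The following are equivalent.
\begin{enumerate}[(a)]
\item There are independent functions $\xi_0,\xi_1,\ldots$ on $\T$ such that, for each $n\ge0$, the function $G_n$ and the sequence $(\xi_k)_{k\ge n}$ generate the same $\sigma$-algebra up to null sets.
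\item $\sum_n(1-|f_n'(0)|)=\infty$.
\end{enumerate}
\end{theorem}

We now describe the proof of Theorem \ref{thm:main}. Given that $f(z)=e^{ia}$, the point $z$ is distributed according to the Aleksandrov--Clark measure $\mu_a$ of $f$. Evaluating the distribution function of $\mu_a$ at $z$ produces a variable independent of $f(z)$. This is the transformation used by Rosenblatt \cite{Ros59} to represent stationary processes by independent variables, and the whole difficulty is to show that no information is lost. On the line one can use stochastic monotonicity for this, as in \cite{JLR16}. The circle has no order, but we will prove that the distribution functions $F_a$ of the measures $\mu_a$, suitably normalized, satisfy
\begin{equation}\label{eq:property}
F_b(x)\le F_a(x)+\frac{\rho}{2\pi}(b-a),\qquad a\le b,\ x\in\R,
\end{equation}
where
\begin{equation}\label{eq:rho}
\rho=\rho(f)=1-\frac{1-|f'(0)|^2}{6}.
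\end{equation}
With $\rho$ replaced by $1$, this can also be deduced from a subordination theorem of Suffridge \cite{Suf70}. Property \eqref{eq:property} allows us to generate all backward orbits at once by random monotone maps of the circle. The length of an arc then becomes a martingale, a classical device in the study of random circle homeomorphisms \cite{Ant84,Mal17}. The gap $\rho<1$ leaves room to break every rotational symmetry, and this forces the backward orbits to merge. That is the role of the term $\kappa f(z)$ in \eqref{eq:generator}.

Property \eqref{eq:property} also shows that the transfer operator of $f$ contracts total variation by the factor $\rho$. Spectral gaps on H\"older and Sobolev spaces were known \cite{IU23}. The estimate for the variation gives the following Central Limit Theorem, which allows discontinuous observables. We write $\var\varphi$ for the total mass of the distributional derivative of $\varphi$ on the circle.

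\begin{theorem}\label{thm:clt}
Let $f_n$ be centered inner functions with $\sup_n|f_n'(0)|<1$, and let $\varphi_n$ be real functions on $\T$ of mean zero and bounded variation. Put $S_N=\sum_{n=1}^N\varphi_n\circ G_n$. If $\max_{n\le N}\var\varphi_n/\|S_N\|_2\to0$, then $S_N/\|S_N\|_2$ converges in distribution to a standard normal variable.
\end{theorem}

Taking $f_n=f$ and $\varphi_n(z)=\Real(\overline t a_nz)$, $t\in\mathbb C\setminus\{0\}$, one recovers the Central Limit Theorem for the partial sums of $\sum a_nf^n$ in \cite{NS22,NS23}.

Section \ref{sec:clark} contains the proof of \eqref{eq:property}. The transfer operator and Theorem \ref{thm:clt} are treated in Section \ref{sec:variation}. In Section \ref{sec:jacobian} we identify the Jacobian and prove Theorem \ref{thm:rigid}. The random maps are constructed in Section \ref{sec:sync}. Theorem \ref{thm:main} and the remaining results are proved in Section \ref{sec:proof}.

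\section{Aleksandrov--Clark measures and Property \eqref{eq:property}}\label{sec:clark}

Let $f$ be a centered inner function and $\lambda=f'(0)$. For $a\in\R$, the Aleksandrov--Clark measure $\mu_a$ is the probability measure on $\T$ defined by
\begin{equation}\label{eq:clark}
p_a(w):=\frac{e^{ia}+f(w)}{e^{ia}-f(w)}=\int_{\T}\frac{\zeta+w}{\zeta-w}\,d\mu_a(\zeta),\qquad w\in\D.
\end{equation}
Differentiating at the origin gives
\begin{equation}\label{eq:moment}
\int_{\T}\zeta\,d\mu_a(\zeta)=\overline\lambda e^{ia}.
\end{equation}
We will use two classical facts; see \cite[Chapter 9]{CMR06} and \cite[Chapter 4]{Pom92}.
\begin{enumerate}[(A)]
\item The measure $\mu_a$ is carried by the set where $f$ has radial limit $e^{ia}$, and $m=\frac1{2\pi}\int_0^{2\pi}\mu_a\,da$ (Aleksandrov's disintegration). Hence, if $z$ has law $m$, then $\mu_a$ is the conditional law of $z$ given $f(z)=e^{ia}$.
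\item One has $\mu_a(\{z\})>0$ if and only if $f(z)=e^{ia}$ and $|f'(z)|<\infty$. In this case $\mu_a(\{z\})=1/|f'(z)|$, and the functions $f(w)$ and $wf'(w)/f(w)$ tend to $e^{ia}$ and $|f'(z)|$ as $w\to z$ nontangentially.
\end{enumerate}

Functions and measures on $\T$ will be identified with their $2\pi$-periodic lifts to $\R$. Let $F_a\colon\R\to\R$ be the right continuous function with $dF_a=\mu_a$, normalized so that the periodic function
\[
R_a(x)=F_a(x)-\frac{x}{2\pi}
\]
has mean zero. Note that $F_a(x+2\pi)=F_a(x)+1$ and $F_{a+2\pi}=F_a$. For $n\neq0$ the $n$-th Fourier coefficient of $R_a$ is $\widehat\mu_a(n)/(2\pi in)$, while $p_a(w)=1+2\sum_{n\ge1}\widehat\mu_a(n)w^n$. So the Poisson integral of $R_a$ is
\begin{equation}\label{eq:poisson}
u_a(w)=\frac1{2\pi}\Imag\int_0^w\frac{p_a(s)-1}{s}\,ds=\frac1\pi\Imag\int_0^w\frac{f(s)}{e^{ia}-f(s)}\,\frac{ds}{s}.
\end{equation}

We start with an elementary estimate.

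\begin{lemma}\label{lem:kernel}
Let $\zeta,\eta\in\T$ be at angular distance $2t$, where $0\le t\le\pi/2$. Then
\[
q_{\zeta,\eta}(w):=\Real\int_0^w\frac{\zeta+\eta}{(\zeta-s)(\eta-s)}\,ds\ge-t\cot t,\qquad w\in\D,
\]
where $t\cot t=1$ for $t=0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
By continuity and symmetry we may take $\zeta=e^{i(c-t)}$ and $\eta=e^{i(c+t)}$ with $0<t<\pi/2$. The function
\[
h(w)=\int_{c-t}^{c+t}\left(\frac{e^{iy}+w}{e^{iy}-w}-1\right)dy
\]
vanishes at the origin and satisfies $\Real h\ge-2t$. Since $\eta-\zeta=i(\zeta+\eta)\tan t$, we have
\[
h'(w)=\int_{c-t}^{c+t}\frac{2e^{iy}}{(e^{iy}-w)^2}\,dy=\frac2i\,\frac{\eta-\zeta}{(\zeta-w)(\eta-w)}=2\tan t\,\frac{\zeta+\eta}{(\zeta-w)(\eta-w)}.
\]
Hence $q_{\zeta,\eta}=\frac12\cot t\,\Real h\ge-t\cot t$.
\end{proof}

\begin{theorem}\label{thm:monotone}
Every centered inner function satisfies \eqref{eq:property}, with $\rho$ given by \eqref{eq:rho}.
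\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
From the definition of $p_a$ we get $\partial_ap_a=-\frac i2(p_a^2-1)$. Since $\mu_a$ is a probability measure, \eqref{eq:clark} gives
\[
p_a(s)^2-1=\iint\frac{2s(\zeta+\eta)}{(\zeta-s)(\eta-s)}\,d\mu_a(\zeta)\,d\mu_a(\eta).
\]
Differentiate \eqref{eq:poisson} with respect to $a$. By Lemma \ref{lem:kernel}, for every $w\in\D$,
\[
\partial_au_a(w)=-\frac1{2\pi}\iint q_{\zeta,\eta}(w)\,d\mu_a(\zeta)\,d\mu_a(\eta)\le\frac1{2\pi}\iint t\cot t\,d\mu_a(\zeta)\,d\mu_a(\eta),
\]
where $2t$ is the angular distance between $\zeta$ and $\eta$. We have
\[
t\cot t\le1-\frac{t^2}3\le1-\frac{\sin^2t}{3}=1-\frac{|\zeta-\eta|^2}{12},
\]
and by \eqref{eq:moment} the double integral of $|\zeta-\eta|^2$ equals $2(1-|\lambda|^2)$. Therefore $\partial_au_a\le\rho/2\pi$, so that $u_b-u_a\le\rho(b-a)/2\pi$ in $\D$ when $a\le b$. Taking radial limits gives \eqref{eq:property} for almost every $x$, and right continuity gives it for all $x$.
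\end{proof}

\section{The transfer operator}\label{sec:variation}

The transfer operator of $f$ is $L\varphi(a)=\int\varphi\,d\mu_a$. By (A), $(L\varphi)\circ f$ is the conditional expectation of $\varphi$ given $f$. In particular $L$ preserves the mean and is a contraction of $L^1(m)$. We write $\Lip\varphi$ for the Lipschitz constant with respect to the angular distance.

\begin{theorem}\label{thm:contraction}
For every centered inner function and every complex valued $\varphi$,
\[
\Lip(L\varphi)\le\rho\Lip\varphi,\qquad\var(L\varphi)\le\rho\var\varphi,
\]
whenever the corresponding right hand side is finite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Let $\varphi$ be Lipschitz. Integration by parts gives $L\varphi(a)=\int\varphi\,dm-\int_0^{2\pi}\varphi'R_a\,dx$. As $\varphi'$ has mean zero, for $a\le b$ we can write
\[
L\varphi(b)-L\varphi(a)=\int_0^{2\pi}\varphi'(x)k_{a,b}(x)\,dx,\qquad k_{a,b}=F_a-F_b+\frac\rho{2\pi}(b-a).
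\]
By Theorem \ref{thm:monotone} we have $k_{a,b}\ge0$, and the normalization of $F_a$ gives $\int_0^{2\pi}k_{a,b}\,dx=\rho(b-a)$. This proves the first estimate. If $a_0<\cdots<a_l=a_0+2\pi$, then $\sum_jk_{a_{j-1},a_j}\equiv\rho$. This proves the second estimate for Lipschitz functions. A general function of bounded variation is an $L^1$ limit of smooth functions with no larger variation, and the variation is lower semicontinuous in $L^1$.
\end{proof}

Theorem \ref{thm:clt} now follows by martingale approximation, as for sequences of expanding interval maps \cite{CR07}. Reverse martingales were applied to iterates of inner functions in \cite{CFLQ26}.

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $L_n$ be the transfer operator of $f_n$, $\rho=\sup_n\rho(f_n)<1$ and $M=\max_{n\le N}\var\varphi_n$. Below, $C$ depends only on $\rho$. Define $h_1=\varphi_1$ and $h_n=\varphi_n+L_nh_{n-1}$. These functions have mean zero, so Theorem \ref{thm:contraction} gives $\|h_n\|_\infty\le\var h_n\le CM$ for $n\le N$. Put
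\[
D_n=h_n\circ G_n-(L_{n+1}h_n)\circ G_{n+1}.
\]
Then $|D_n|\le CM$, $\E(D_n\mid G_{n+1})=0$ and $|S_N-\sum_{n=1}^ND_n|\le CM$. Thus $D_N,\ldots,D_1$ are martingale differences, and $s_N^2=\sum_{n=1}^N\E D_n^2$ is asymptotic to $\|S_N\|_2^2$.

We have $\E(D_n^2\mid G_{n+1})=v_n\circ G_{n+1}$, where $v_n=L_{n+1}(h_n^2)-(L_{n+1}h_n)^2\ge0$ and $\var v_n\le CM^2$. For $n\le k\le N$, Theorem \ref{thm:contraction} gives
\[
\big|\operatorname{Cov}(v_n\circ G_{n+1},v_k\circ G_{k+1})\big|\le CM^2\rho^{k-n}\int v_k\,dm.
\]
So $\sum_{n=1}^Nv_n\circ G_{n+1}$ has mean $s_N^2$ and variance at most $CM^2s_N^2=o(s_N^4)$. Hence the array $D_n/s_N$ tends to $0$ uniformly, and the sum of its conditional variances tends to $1$ in probability. These are the hypotheses of the martingale Central Limit Theorem \cite[Section 3.2]{HH80}.
\end{proof}

\section{The Jacobian}\label{sec:jacobian}

Let $T$ be a measure preserving map of a standard probability space. Its Jacobian $J_T(y)\in[1,\infty]$ is the reciprocal of the mass given to the point $y$ by the conditional law on the fibre $T^{-1}(Ty)$. Conditional laws are unique almost everywhere, so an isomorphism carries one Jacobian to the other; compare \cite{PW72}. By (A) and (B),
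\begin{equation}\label{eq:jacobian}
J_f=|f'|\quad\text{almost everywhere on }\T.
\end{equation}
For the shift on $(Y,\nu)^{\N}$ the Jacobian is $1/\nu(\{y_0\})$, which takes only countably many values.

Recall Privalov's theorem \cite[Chapter 6]{Pom92}: an analytic function in $\D$ with nontangential limit $0$ on a set of positive measure vanishes identically.

\begin{lemma}\label{lem:privalov}
Let $f$ and $g$ be centered inner functions.
\begin{enumerate}[(a)]
\item If $|f'|$ equals a finite constant on a set of positive measure, then $f$ is a monomial.
\item If $|f'|=|g'|<\infty$ on a set of positive measure, then $g=cf$ with $|c|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:privalov}]
If $|f'|=d$ on a set of positive measure, then (B) shows that $wf'(w)-df(w)$ has nontangential limit $0$ there. So it vanishes identically, and comparing Taylor coefficients gives $f(w)=cw^d$. In part (b) the same argument applies to $f'g-fg'$.
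\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let $\psi$ be an isomorphism with $\psi\circ f=g\circ\psi$. By \eqref{eq:jacobian}, $|g'|\circ\psi=|f'|$ almost everywhere. If one of the functions is a monomial, then by Lemma \ref{lem:privalov} both are monomials of the same degree $d\ge2$, and they are conjugate by a rotation. Assume that neither is a monomial.

Then $|f'|$ is real analytic and nonconstant on each arc across which $f$ extends. So almost all of $\T$ is covered by countably many arcs on which $|f'|$ is an analytic diffeomorphism onto an interval, and the same holds for $g$. Consequently, almost all of $\T$ splits into countably many sets $E$ of positive measure, on each of which $\psi$ agrees with an analytic diffeomorphism $\chi=|g'|^{-1}\circ|f'|$ between two arcs. Since $\psi$ is invertible and preserves $m$, we have $|\chi'|=1$ almost everywhere on $E$. Hence $\chi$ is the restriction of an isometry. We have obtained a measurable map $z\mapsto\chi_z$, taking countably many values in the group of isometries, with $\psi(z)=\chi_z(z)$ almost everywhere.

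Let $\chi$ be one of these values. The centered inner functions $\chi^{-1}\circ g\circ\chi$ and $f$ have the same finite modulus of the derivative on a set of positive measure. By Lemma \ref{lem:privalov} there is an isometry $\chi^\sharp$ with $g\circ\chi=\chi^\sharp\circ f$. Therefore, almost everywhere,
\[
\chi_{f(z)}(f(z))=\psi(f(z))=g(\chi_z(z))=\chi_z^\sharp(f(z)).
\]
Two distinct isometries agree at no more than two points of $\T$, so $\chi_{f(z)}=\chi_z^\sharp$ almost everywhere. Thus $\chi_{f^k(z)}$ is determined by $\chi_z$ for every $k$.

Fix $\chi$ such that $A=\{z:\chi_z=\chi\}$ has positive measure. By recurrence, $A$ meets $(f^k)^{-1}(A)$ in positive measure for some $k\ge1$. By the previous paragraph, $A$ is then contained in $(f^k)^{-1}(A)$ up to a null set. As $f^k$ is ergodic, $m(A)=1$. So $\psi=\chi$ almost everywhere.
\end{proof}

\section{Synchronization of backward orbits}\label{sec:sync}

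In this section $f_1,f_2,\ldots$ are centered inner functions, $\lambda_n=f_n'(0)$, $\rho_n=\rho(f_n)$, and $L_n$ is the transfer operator of $f_n$. We fix $0<\varepsilon\le1/12$ and complex numbers $\varepsilon_0,\varepsilon_1,\ldots$ of modulus $\varepsilon$ such that
\begin{equation}\label{eq:admissible}
|\varepsilon_n-\overline{\lambda_n}\varepsilon_{n-1}|\le1-\rho_n,\qquad n\ge1.
\end{equation}
Two choices will be used. If all the $f_n$ equal one function $f$ which is not a rotation, we take
\begin{equation}\label{eq:choice1}
\varepsilon_n=\varepsilon=\frac{1-|f'(0)|^2}{12}.
\end{equation}
For a general sequence we take
\begin{equation}\label{eq:choice2}
\varepsilon_0=\frac1{12},\qquad\varepsilon_n=\varepsilon_{n-1}\frac{\overline{\lambda_n}}{|\lambda_n|},
\end{equation}
with $\varepsilon_n=\varepsilon_{n-1}$ if $\lambda_n=0$. Both satisfy \eqref{eq:admissible}. Define
\[
H_n(x)=x+\Imag(\varepsilon_ne^{ix}),\qquad K_n(a)=a+\Imag\big((\varepsilon_n-\overline{\lambda_n}\varepsilon_{n-1})e^{ia}\big).
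\]
Let $\mu_{n,a}$ and $F_{n,a}$ be the Aleksandrov--Clark measures of $f_n$ and their distribution functions. Consider the quantile functions
\[
Q_{n,a}(u)=\min\{x:F_{n,a}(x)\ge u\},\qquad u\in\R,
\]
and put
\begin{equation}\label{eq:sigma}
\sigma_n(u,a)=Q_{n,a}\Big(u+\frac{K_n(a)}{2\pi}\Big).
\end{equation}
The function $F_{n,a}(x)$ is Borel in $a$ by \eqref{eq:property} and right continuous in $x$, so all these functions are jointly Borel. Since $Q_{n,a}(u+1)=Q_{n,a}(u)+2\pi$, we have
\begin{equation}\label{eq:degree}
\sigma_n(u+1,a)=\sigma_n(u,a+2\pi)=\sigma_n(u,a)+2\pi.
\end{equation}
Thus $\tau_n(u,e^{ia})=e^{i\sigma_n(u,a)}$ is well defined for $u\in\R/\mathbb Z$ and $e^{ia}\in\T$.

\begin{lemma}\label{lem:step}
For every $u$, the map $\sigma_n(u,\cdot)$ is nondecreasing. If $U$ is uniform on $[0,1)$, then $\tau_n(U,e^{ia})$ has law $\mu_{n,a}$ and
\begin{equation}\label{eq:martingale}
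\E\,H_{n-1}(\sigma_n(U,a))=H_n(a)+\pi.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $a\le b$. By \eqref{eq:admissible}, $K_n(b)-K_n(a)\ge\rho_n(b-a)$. So Theorem \ref{thm:monotone} gives
\[
F_{n,b}(x)-\frac{K_n(b)}{2\pi}\le F_{n,a}(x)-\frac{K_n(a)}{2\pi},\qquad x\in\R,
\]
and hence $\sigma_n(u,a)\le\sigma_n(u,b)$.

The function $e^{iQ_{n,a}}$ has period $1$ and carries Lebesgue measure on any interval of length $1$ to $\mu_{n,a}$. This gives the law of $\tau_n(U,e^{ia})$. Next we claim that
\[
\int_c^{c+1}Q_{n,a}(u)\,du=2\pi c+\pi,\qquad c\in\R.
\]
Both sides have derivative $2\pi$, so it is enough to consider $c=F_{n,a}(0)$. In that case the left hand side is
\[
\int_{(0,2\pi]}x\,dF_{n,a}(x)=2\pi(c+1)-\int_0^{2\pi}F_{n,a}(x)\,dx=2\pi c+\pi,
\]
by the normalization of $F_{n,a}$. Therefore $\E\sigma_n(U,a)=K_n(a)+\pi$. Using \eqref{eq:moment},
\[
\E\,H_{n-1}(\sigma_n(U,a))=K_n(a)+\pi+\Imag(\varepsilon_{n-1}\overline{\lambda_n}e^{ia})=H_n(a)+\pi.\qedhere
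\]
\end{proof}

Let $U_1,U_2,\ldots$ be independent and uniform on $[0,1)$. Fix $N\ge1$ and real numbers $a\le b\le a+2\pi$. We run two backward orbits with the same randomness:
\[
a_N=a,\quad b_N=b,\qquad a_{n-1}=\sigma_n(U_n,a_n),\quad b_{n-1}=\sigma_n(U_n,b_n).
\]
By Lemma \ref{lem:step} and \eqref{eq:degree}, $a_n\le b_n\le a_n+2\pi$ for all $0\le n\le N$. So
\[
\Lambda_n=H_n(b_n)-H_n(a_n)\in[0,2\pi],
\]
and \eqref{eq:martingale} says that $\Lambda_N,\Lambda_{N-1},\ldots,\Lambda_0$ is a martingale. Since $H_n'\ge1/2$,
\begin{equation}\label{eq:distance}
\min\{b_n-a_n,\,2\pi-(b_n-a_n)\}\le2\min\{\Lambda_n,2\pi-\Lambda_n\}.
\end{equation}
We measure the separation of the two orbits by the concave function $W(\Lambda)=\sqrt{\Lambda(2\pi-\Lambda)}$.

\begin{lemma}\label{lem:block}
Let $0\le M<N$ and assume that $r=\rho_{M+1}\cdots\rho_N\le\vareps<br>ilon/80$. Then
\[
\E\,W(\Lambda_M)\le\Big(1-\frac{\varepsilon^2}{800}\Big)W(\Lambda_N).
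\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Put $\delta=\min\{\Lambda_N,2\pi-\Lambda_N\}$. If $\delta=0$, then $\Lambda_M=\Lambda_N$ and both sides vanish. Assume $\delta>0$. We first show that the martingale has to move:
\begin{equation}\label{eq:moves}
\E|\Lambda_M-\Lambda_N|\ge\frac{\varepsilon\delta}{10}.
\end{equation}

Consider the periodic function $\varphi=e^{iH_M}$, which has $\Lip\varphi\le2$. Write $\varphi(x)=e^{ix}e^{is(x)}$ with $s(x)=\Imag(\varepsilon_Me^{ix})$. The mean of $e^{ix}(1+is(x))$ is $-\overline{\varepsilon_M}/2$, and $|e^{is}-1-is|\le s^2/2$. Hence
\[
\left|\int\varphi\,dm\right|\ge\frac\varepsilon2-\frac{\varepsilon^2}4\ge\frac\varepsilon3.
\]
Let $\Psi=L_N\cdots L_{M+1}\varphi$. It has the same mean as $\varphi$, and $\Lip\Psi\le2r$ by Theorem \ref{thm:contraction}. Together with \eqref{eq:distance}, this gives
\[
|\Psi(a)|\ge\frac\varepsilon3-2\pi r,\qquad|\Psi(b)-\Psi(a)|\le4r\delta.
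\]
By Lemma \ref{lem:step}, $\Psi(a)=\E\varphi(a_M)$ and $\Psi(b)=\E\varphi(b_M)$. Since $\varphi(b_M)=\varphi(a_M)e^{i\Lambda_M}$,
\[
\Psi(b)-\Psi(a)=\Psi(a)\big(e^{i\Lambda_N}-1\big)+\E\Big[\varphi(a_M)\big(e^{i\Lambda_M}-e^{i\Lambda_N}\big)\Big].
\]
As $|e^{i\Lambda_N}-1|\ge2\delta/\pi$ and $r\le\varepsilon/80$, we obtain
\[
\E|\Lambda_M-\Lambda_N|\ge\Big(\frac\varepsilon3-2\pi r\Big)\frac{2\delta}\pi-4r\delta=\Big(\frac{2\varepsilon}{3\pi}-8r\Big)\delta\ge\frac{\varepsilon\delta}{10},
\]
which is \eqref{eq:moves}.

Now let $X=\Lambda_M/\Lambda_N$ and $Y=(2\pi-\Lambda_M)/(2\pi-\Lambda_N)$. These variables are nonnegative with mean $1$, and
\[
|X-Y|=\frac{2\pi|\Lambda_M-\Lambda_N|}{\Lambda_N(2\pi-\Lambda_N)}\ge\frac{|\Lambda_M-\Lambda_N|}\delta.
\]
Put $h=\E\sqrt{XY}=\E W(\Lambda_M)/W(\Lambda_N)$. By \eqref{eq:moves} and the Cauchy--Schwarz inequality,
\[
\frac{\varepsilon^2}{100}\le\big(\E|X-Y|\big)^2\le\E\big(\sqrt X-\sqrt Y\big)^2\;\E\big(\sqrt X+\sqrt Y\big)^2=4(1-h^2).
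\]
Therefore $h\le1-\varepsilon^2/800$.
\end{proof}

For $\alpha\in\T$ define
\[
Z_N(u_1,\ldots,u_N;\alpha)=\tau_1\big(u_1,\tau_2(u_2,\ldots\tau_N(u_N,\alpha)\ldots)\big).
\]
We call an interval of positive integers \emph{long} if the product of the numbers $\rho_n$ over it is at most $\varepsilon/80$.

\begin{theorem}\label{thm:sync}
If $\{1,\ldots,N\}$ contains $l$ disjoint long intervals, then for all $\alpha,\beta\in\T$,
\[
\E\big|Z_N(U_1,\ldots,U_N;\alpha)-Z_N(U_1,\ldots,U_N;\beta)\big|\le2\pi\Big(1-\frac{\varepsilon^2}{800}\Big)^l.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sync}]
Write $\alpha=e^{ia}$ and $\beta=e^{ib}$ with $a\le b\le a+2\pi$. Since $W$ is concave, $\E W(\Lambda_n)$ does not increase as $n$ decreases. Across each long interval it is multiplied by at most $1-\varepsilon^2/800$, by Lemma \ref{lem:block} applied conditionally on the variables $U_n$ to the right of that interval. As $W\le\pi$, we get $\E W(\Lambda_0)\le\pi(1-\varepsilon^2/800)^l$. Finally, $|e^{ia_0}-e^{ib_0}|\le2W(\Lambda_0)$ by \eqref{eq:distance}.
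\end{proof}

We close this section by showing that a true orbit is produced by the maps $\tau_n$.

\begin{lemma}\label{lem:innovation}
Let $z$ have law $m$, and let $v$ be uniform on $[0,1]$ and independent of $z$. Write $z=e^{ix}$ and $f_n(z)=e^{ia}$, and put
\begin{equation}\label{eq:innovation}
I_n(z,v)=F_{n,a}(x-)+v\,\mu_{n,a}(\{z\})-\frac{K_n(a)}{2\pi}\pmod1.
\end{equation}
Then $I_n(z,v)$ is uniform on $[0,1)$ and independent of $f_n(z)$, and almost surely
\[
z=\tau_n\big(I_n(z,v),f_n(z)\big).
\]
If $|f_n'(z)|=\infty$, then $F_{n,a}$ is continuous at $x$ and $I_n(z,v)=I_n(z)$ does not depend on $v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:innovation}]
Adding $2\pi$ to $x$ or to $a$ changes the expression in \eqref{eq:innovation} by an integer, so $I_n$ is well defined. Condition on $f_n(z)=e^{ia}$ and choose $x\in(0,2\pi]$. By (A), $x$ has distribution function $F_{n,a}-F_{n,a}(0)$ on this interval. Therefore
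\[
y=F_{n,a}(x-)+v\,\mu_{n,a}(\{z\})
\]
is uniform on an interval of length $1$, and $Q_{n,a}(y)=x$ almost surely. So $I_n(z,v)$ is uniform whatever the value of $a$, and \eqref{eq:sigma} gives the formula for $z$. The last assertion follows from (B).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue in four steps.

\smallskip
\textit{1. Necessity.} Assume that $f$ is isomorphic to a one-sided Bernoulli shift. By \eqref{eq:jacobian}, $|f'|$ takes only countably many values outside a null set. If (b) fails, then $|f'|$ equals a finite constant on a set of positive measure, and Lemma \ref{lem:privalov} gives (a).

Conversely, $cz^d$ is conjugate to $z^d$ by a rotation, and expansion in base $d$ identifies $z^d$ with the shift on $d$ equally likely symbols. So from now on we assume (b). We apply Section \ref{sec:sync} with $f_n=f$ and the choice \eqref{eq:choice1}. Then $K_n=K$, $\tau_n=\tau$ and $I_n=I$ do not depend on $n$, and $I$ is a function of $z$ alone.

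\smallskip
\textit{2. Independence.} Put $U_n=I\circ f^{n-1}$ for $n\ge1$. By Lemma \ref{lem:innovation} and the invariance of $m$, the variable $U_n$ is uniform and independent of $f^n$. For $n\le N$, the variables $U_{n+1},\ldots,U_N,f^N$ are functions of $f^n$. Hence $U_1,\ldots,U_N,f^N$ are independent. Lemma \ref{lem:innovation} also gives $f^{n-1}=\tau(U_n,f^n)$, so
\begin{equation}\label{eq:trueorbit}
z=Z_N\big(U_1,\ldots,U_N;f^N(z)\big)\quad\text{almost everywhere}.
\end{equation}

\smallskip
\textit{3. Recovering the point.} Let $n_0$ be the least integer with $\rho^{n_0}\le\varepsilon/80$. Since $f^N$ is independent of $U_1,\ldots,U_N$, we may condition on it and apply Theorem \ref{thm:sync} with $\alpha=f^N(z)$ and $\beta=1$. By \eqref{eq:trueorbit},
\begin{equation}\label{eq:recover}
\E\big|z-Z_N(U_1,\ldots,U_N;1)\big|\le2\pi\Big(1-\frac{\varepsilon^2}{800}\Big)^{\lfloor N/n_0\rfloor}.
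\end{equation}
These bounds are summable, so $z=\lim_NZ_N(U_1,\ldots,U_N;1)$ almost everywhere. The map $z\mapsto(U_1,U_2,\ldots)$ thus carries $m$ to the product measure, intertwines $f$ with $\Sigma$, and has a measurable inverse outside null sets. It is the required isomorphism.

\smallskip
\textit{4. The formula for the generator.} Let $z=e^{ix}$ and $f(z)=e^{ia}$, with $|f'(z)|=\infty$. Then $R_a$ is continuous at $x$, so its Poisson integral has radial limit $R_a(x)$ at $z$. By \eqref{eq:poisson},
\[
2\pi F_a(x)=x+2\lim_{s\to1}\int_0^s\Imag\frac{f(rz)}{f(z)-f(rz)}\,\frac{dr}r.
\]
Also $K(a)=a+\Imag(\kappa f(z))$. Since $I(z)=F_a(x)-K(a)/2\pi$ modulo $1$, the function $e^{2\pi iI}$ is exactly the function $\xi$ of \eqref{eq:generator}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Use again the choice \eqref{eq:choice1}. Let $T=f\times\Sigma$ act on the points $(z,v_0,v_1,\ldots)$, and fix a measure space isomorphism $v\mapsto(v',v'')$ from $[0,1]$ onto $[0,1]^2$. Define
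\[
U=I(z,v_0'),\qquad V=\begin{cases}v_0''&\text{if }|f'(z)|<\infty,\\ v_0&\text{if }|f'(z)|=\infty.\end{cases}
\]
By Lemma \ref{lem:innovation}, $U$ is uniform and independent of $T(z,v)=(f(z),v_1,v_2,\ldots)$. Given $z$, $U$ and $v_1,v_2,\ldots$, the variable $V$ is uniform. Indeed, in the first case $U$ does not involve $v_0''$, and in the second it does not involve $v_0$ at all. So $(U,V)$ is uniform on the square and independent of $T$. As in Step 2, the pairs $(U_n,V_n)=(U,V)\circ T^{n-1}$, $1\le n\le N$, together with $T^N$, are independent, and \eqref{eq:trueorbit} holds.

Step 3 now gives \eqref{eq:recover}. Hence the sequence $(U_n)$ determines $z$, and so every $f^n(z)$. The triple $(z,U,V)$ determines $v_0$: if $|f'(z)|=\infty$ then $v_0=V$, and otherwise $v_0''=V$ and $v_0'$ can be read from \eqref{eq:innovation}. In the same way all the $v_n$ are determined. Thus $T$ is isomorphic to the Bernoulli shift over $[0,1]^2$, which is isomorphic to $\Sigma$.

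Finally put $\xi_n=e^{2\pi iU_{n+1}}$. Composing \eqref{eq:recover} with $T^n$ gives \eqref{eq:coding}, since $\varepsilon$ and $n_0$ depend only on $|f'(0)|$. If $|f'|=\infty$ almost everywhere, then $\xi_n=\xi\circ f^n$ by Step 4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequences}]
Assume (b). Use the choice \eqref{eq:choice2} and put $U_n=I_n\circ G_{n-1}$. As in Step 2, the variables $U_1,\ldots,U_N,G_N$ are independent and $z=Z_N(U_1,\ldots,U_N;G_N(z))$. Since $\sum(1-\rho_n)=\infty$, there are infinitely many disjoint long intervals. By Theorem \ref{thm:sync}, $Z_N(U_1,\ldots,U_N;1)\to z$ in $L^1$. The same argument for $f_{n+1},f_{n+2},\ldots$, with the parameters $\varepsilon_n,\varepsilon_{n+1},\ldots$, shows that $G_n$ is a function of $U_{n+1},U_{n+2},\ldots$. These variables are in turn functions of $G_n$. So (a) holds with $\xi_n=U_{n+1}$.

Assume now that (b) fails. For $l<n$, the invariance of $m$ and Cauchy's formula give $\int G_n\overline{G_l}\,dm=\lambda_{l+1}\cdots\lambda_n$. Choose unimodular constants $c_n$ with $c_n\overline{c_{n-1}}\lambda_n=|\lambda_n|$. Then
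\[
\|c_nG_n-c_lG_l\|_2^2=2-2|\lambda_{l+1}\cdots\lambda_n|,
\]
so $c_nG_n$ converges in $L^2$. The limit has modulus one and mean zero, and it is measurable with respect to every $G_n$. Under (a) it would be constant, by Kolmogorov's zero--one law. Hence (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
The first assertion follows from Theorem \ref{thm:main}, because $\Sigma^n$ is the Bernoulli shift over $[0,1]^n$.

The modulus of the angular derivative of a product of inner functions is the sum of those of the factors \cite{AC74}. The functions in \eqref{eq:example} satisfy $|B_k'|\ge2^k(1-b_k)/(1+b_k)\ge1/2$ on $\T$. So, for any centered inner function $f$, the product $f\prod_{k\ge n}B_k$ has no finite angular derivative at any point. Its squared $H^2$ distance to $f$ is $2-2\prod_{k\ge n}b_k$, which tends to $0$. This proves density.

By the Schwarz--Pick lemma and the Julia--Carath\'eodory theorem, the quotient
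\[
\frac{(1+|f(rz)|)(1-r)}{(1-|f(rz)|)(1+r)}
\]
decreases to $1/|f'(z)|$ as $r\uparrow1$. Hence $\int|f'|^{-1}dm$ is an infimum of continuous functions of $f$. The set where it vanishes is therefore a $G_\delta$.
\end{proof}

\end{document}
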